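\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\smax}{s_{\max}}
\newcommand{\smin}{s_{\min}}
\allowdisplaybreaks

\begin{document}
\title{Cloud Radio Access Networks with Wireless Fronthaul: Capacity to Within a Gap Independent of the Numbers of Relays and Antennas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the uplink of a cloud radio access network whose relays reach the central processor over a shared Gaussian MIMO channel. The fronthaul matrix is arbitrary, and the relays may use the users' codebooks in any way. For one user, we give a concave program that determines the capacity to within $2.73+\frac12\log_2\kappa$ bits, where $\kappa$ measures the spread of the signal-to-noise ratios (SNRs) at the relays. The gap does not depend on the number of relays, the numbers of antennas, the fronthaul gains or the overall SNR level. The cut-set bound can be loose by an unbounded amount in this class. Our converse replaces the fronthaul by the least favorable set of orthogonal links that can simulate it. The Lagrange dual of this construction is a linear relaying scheme built from anticommuting matrices, which we superimpose on a decode-and-forward layer. For $L$ users, bounded access SNRs and a fronthaul with at least $L$ times the access bandwidth, oblivious linear relays achieve the whole unrestricted capacity region to within $\frac12\log_2L+O(1)$ bits per user. For one user and single-antenna relays, we also determine the capacity under oblivious relaying and Gaussian signaling, above about $1.2$ bits, up to a term that vanishes with the SNR per relay.
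\end{abstract}

\section{Introduction}

In a cloud radio access network (CRAN), many simple radio units relay what they hear to a central processor (CP), which decodes the users' messages. The theory of such networks has mostly been developed for a fronthaul made of separate error-free links. For that model, Estella Aguerri, Zaidi, Caire and Shamai~\cite{EZCS} found the capacity region when the relays have conditionally independent observations and are \emph{oblivious}, that is, ignorant of the users' codebooks. They also bounded the rate lost through obliviousness by a quantity that grows with the number $K$ of relays; see also~\cite{GHK}.

A wireless fronthaul changes the problem in two ways. The relays interfere with each other, and correlated relay signals can add coherently. Compression followed by independent channel coding gives up the coherent gain. Decode-and-forward keeps it, but does not combine the relays' observations. Amplify-and-forward does both, but delivers only one stream per user, however many dimensions the fronthaul offers. With one user and single antennas, the model is the Gaussian diamond network of Schein and Gallager~\cite{SG}, whose capacity is not known in general. Since the purpose of a CRAN is to deploy many relays, one would like at least an approximation that does not deteriorate as the network grows.

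Quantize-map-and-forward~\cite{ADT} and noisy network coding~\cite{NNC} give gaps linear in $K$. Chern and \"Ozg\"ur~\cite{CO} reduced the gap to $O(\log K)$ for single antennas, and to $O(M\log K)$ for a destination with $M$ antennas. Li and Kim~\cite{LK} obtained $\frac12\log K$ for single-antenna nodes. Gastpar and Vetterli~\cite{GV} found conditions under which amplify-and-forward is optimal as $K\to\infty$. A gap independent of $K$, namely $1.8$ bits, was obtained by Niesen and Diggavi~\cite{ND} for single antennas and identical gains within each hop. They asked whether size-independent approximations exist more generally. Wydaeghe~\cite{W} recently showed that no computable one exists for general Gaussian networks, even with bounded depth and bounded gains.

In this work we obtain such an approximation for \emph{every} linear Gaussian fronthaul, provided that the access links have comparable or bounded SNRs. The relays and the CP may have any numbers of fronthaul antennas. Orthogonal links, a single shared channel, several carriers and mixtures of these are all included. The cut-set bound cannot give this result, and we replace it by a converse that measures how much fronthaul capacity is used up by forwarding noise. The same tools bound the price of obliviousness for several users, uniformly in the fronthaul and in $K$.

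Several ingredients come from earlier work. The converse uses an inequality of Liu and \"Ozg\"ur~\cite{LO}, derived from reverse hypercontractivity for a single relay; other improvements of the cut-set bound, for two relays with wired links, appear in~\cite{WOPS,GLL}. It also uses a form of the Zamir--Feder inequality~\cite{ZF}, proved through mean squared errors as in~\cite{GSV06}. Minimizing over enhanced channels is in the spirit of Sato's bound~\cite{Sato}. On the coding side, relay beamforming under individual power constraints was studied in~\cite{JJ}. Alamouti-type operations were used for rank-two beamforming in~\cite{SLP} and for a two-antenna destination in~\cite{DE}, and Clifford algebras were used for distributed space-time codes in~\cite{RR}. Realizing a semidefinite solution of arbitrary rank by anticommuting matrices is an idea of Tsirelson~\cite{Ts}.

\subsection*{Outline and Notation}

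Section~II sets up the model and two lemmas. Section~III contains the main result, for one user. Section~IV treats oblivious relaying, and Section~V states what remains open. The proofs are in the appendices.

All signals are real. Logarithms are natural unless bits are mentioned. A block of signals is a matrix with one column per channel use. We write $|A|$ for a determinant, $\|A\|$ for the Frobenius norm and $\preceq$ for the semidefinite order. For an index set $\mc T$, $h_{\mc T}$ is a subvector and $F_{\mc T}$ a principal submatrix. A \emph{standard} Gaussian matrix has independent $\mc N(0,1)$ entries.

\section{System Model}

\subsection{Formal Definitions}

There are $L$ users, indexed by $\mc L$, and $K$ relays. In $n$ uses of the access channel, user $l$ sends the row $X_l$ of $X\in\R^{L\times n}$, and relay $k$ observes
\begin{equation}
Y_k=h_k^TX+Z_k,\qquad h_k\in\R^L\setminus\{0\}.
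\end{equation}
The fronthaul is used $B$ times per access symbol, where $B\ge1$ is an integer. Relay $k$ has $N_k$ transmit antennas and sends $S_k\in\R^{N_k\times nB}$. The CP has $M$ antennas and observes
\begin{equation}
Y_0=\sum_{k=1}^KG_kS_k+Z_0=GS+Z_0,\qquad G_k\in\R^{M\times N_k}\setminus\{0\}.
\end{equation}
The noises $Z_0,\dots,Z_K$ are independent and standard, and the gains are known to all nodes. The access SNRs are $s_k=\|h_k\|^2$. Their extreme values are $\smin$ and $\smax$, and their \emph{spread} is
\begin{equation}
\kappa=\frac{1+\smax}{1+\smin}.
\end{equation}

\begin{definition}
In a code of rates $(R_1,\dots,R_L)$, each $X_l$ is a function of an independent uniform message of rate $R_l$, each $S_k$ is a possibly randomized function of $Y_k$, and the CP estimates the messages from $Y_0$. The energies satisfy $\E\|X_l\|^2\le n$ and $\E\|S_k\|^2\le n$. The capacity region $\mc C$ is the closure of the set of rates attainable with vanishing error probability. For $L=1$ the capacity is denoted by $C$.
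\end{definition}

Relay randomization is private. As the network is layered, a delay of one block makes the relays causal. The next definition follows~\cite{EZCS}.

\begin{definition}
The region $\mc C_{\rm G}$ under oblivious relaying and Gaussian signaling is defined in the same way, with the following restriction. An i.i.d.\ time-sharing sequence $Q$ is known to all nodes. The codebook of user $l$ is random, with independent $\mc N(0,P_{l,Q_i})$ entries at time $i$, where $\E P_{l,Q_i}\le1$. It is revealed to the CP but not to the relays. For $L=1$ we write $C_{\rm G}$.
\end{definition}

\subsection{Some Useful Implications}

The fronthaul can be simulated from orthogonal links in many ways. Call $\Lambda=(\Lambda_1,\dots,\Lambda_K)$ \emph{admissible} if each $\Lambda_k\in\R^{N_k\times N_k}$ is positive definite or zero, and
\begin{equation}\label{eq:adm}
\sum_kG_k\Lambda_kG_k^T\preceq I.
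\end{equation}
Let $W_0,\dots,W_K$ be independent, with i.i.d.\ centered Gaussian columns. The column covariance is $\Lambda_k$ for $k\ge1$ and $I-\sum_kG_k\Lambda_kG_k^T$ for $k=0$. We may take $Z_0=\sum_kG_kW_k+W_0$, so that
\begin{equation}\label{eq:sim}
Y_0=\sum_kG_kJ_k+W_0,\qquad J_k:=S_k+W_k.
\end{equation}
The $J_k$ are independent given $X$. Put $r_k=\frac1nI(S_k;J_k|X)$ if $\Lambda_k\succ0$, and $r_k=\infty$ if $\Lambda_k=0$. This is the rate at which relay $k$ describes its own noise on its orthogonal link.

\begin{lemma}\label{lem:info}
Fix a code, an admissible $\Lambda$ and a non-empty $\mc T\subseteq\mc L$. Let $\Gamma\succ0$ be such that $\rho_k^2:=h_{k,\mc T}^T\Gamma^{-1}h_{k,\mc T}<1$ for all $k$. Then
\begin{equation}
\frac1nI(X_{\mc T};Y_0|X_{\mc T^c})\le\frac12\log|I+\Gamma|+\sum_k\rho_k^2\min\Big\{\frac{r_k}{1-\rho_k^2},\frac12\Big\}.
\end{equation}
\end{lemma}

The second lemma describes linear combinations that the CP can obtain over the air. Its matrix $U$ will be the Lagrange multiplier of~\eqref{eq:adm}.

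\begin{lemma}\label{lem:air}
Let $U\succeq0$ be $M\times M$, and let $E_k\in\R^{N_k\times M}$ be such that $U^{1/2}G_kE_k$ is symmetric, with trace $a_k$. Let $m=2^M$. There are linear maps $\mc A_k:\R^{1\times m}\to\R^{N_k\times m}$ and $\mc B:\R^{M\times m}\to\R^{1\times m}$ such that
\begin{align}
\mc A_k(y)\mc A_k(y)^T&=\|y\|^2E_kE_k^T,\label{eq:airpow}\\
\mc B\Big(\sum_kG_k\mc A_k(y_k)+Z_0\Big)&=\sum_ka_ky_k+\mc B(Z_0),\label{eq:airsum}
\end{align}
and $\mc B(Z_0)$ has independent $\mc N(0,\tr U)$ entries when $Z_0$ is standard.
\end{lemma}

\begin{proof}
Both lemmas are proved in Appendix~\ref{app:lemmas}.
\end{proof}

\begin{remark}
The maps in Lemma~\ref{lem:air} take $m$ fronthaul uses for $m$ symbols. No bandwidth is lost, whatever the rank of $U$. Conventional receive beamforming corresponds to rank one.
\end{remark}

\section{Networks with One User}

\subsection{Capacity to Within a Constant}

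Let $L=1$. Replacing $G_k$ by $I_B\otimes G_k$, we may assume that $B=1$. The approximation is built from three quantities.

The first is the capacity of the fronthaul when the relays cooperate fully,
\begin{equation}\label{eq:C0}
C_0=\max\Big\{\frac12\log|I+G\Sigma G^T|:\ \Sigma\succeq0,\ \tr\Sigma_{kk}\le1\text{ for all }k\Big\},
\end{equation}
where $\Sigma_{kk}$ is the diagonal block of relay $k$. Let $\Sigma^\star$ be a maximizer, and put $\Omega=G^T(I+G\Sigma^\star G^T)^{-1}G$. The Karush--Kuhn--Tucker (KKT) conditions provide multipliers $\mu_k\ge0$ with
\begin{equation}\label{eq:KKT}
\operatorname{diag}(\mu_kI)\succeq\Omega,\qquad(\operatorname{diag}(\mu_kI)-\Omega)\Sigma^\star=0,\qquad\mu_k\tr\Sigma^\star_{kk}=\mu_k.
\end{equation}

The second is the cost of forwarding noise. Let $\mc D$ be the set of tuples $D=(D_1,\dots,D_K)$ of $N_k\times N_k$ matrices with $D_k\succeq0$ and $\tr D_k\le1$. One may think of $D_k$ as the covariance of the noise that relay $k$ retransmits. Define
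\begin{equation}\label{eq:cost}
c(D)=\frac12\sum_k\tr(\Pi_kD_k),\qquad\Pi_k=\mu_kI-\Omega_{kk}+G_k^TG_k.
\end{equation}

The third is the SNR gained in return,
\begin{equation}\label{eq:Phi}
\Phi(D)=\inf_\Lambda\varphi(D,\Lambda),\qquad\varphi(D,\Lambda)=\sum_ks_k\frac{\tr(\Lambda_k^{-1}D_k)}{1+\tr(\Lambda_k^{-1}D_k)},
\end{equation}
where the infimum is over admissible $\Lambda$ with all $\Lambda_k\succ0$. The function $\Phi$ is concave and upper semicontinuous, and $\Phi(0)=0$. Hence
\begin{equation}\label{eq:Rstar}
R^\star=\max_{D\in\mc D}\ \min\Big\{C_0-c(D),\ \frac12\log\big(1+\smax+2\Phi(D)\big)\Big\}
\end{equation}
is a concave program.

\begin{theorem}\label{th:main}
For one user, any numbers of relays and antennas, and all channel gains,
\begin{equation}
R^\star-\frac12\log(16\kappa)\ \le\ C\ \le\ R^\star+\frac12.
\end{equation}
The two bounds differ by less than $2.73+\frac12\log_2\kappa$ bits. The lower bound is achieved by superimposing one decode-and-forward layer and one linearly relayed layer.
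\end{theorem}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{remark}
If the access SNRs are equal, the gap is below $2.73$ bits at every SNR and for every fronthaul. If they are arbitrary but at most one, it is below $3.23$ bits. The networks of~\cite{ND} with a size-independent gap are those with $\kappa=1$, $M=N_k=1$ and identical $G_k$.
\end{remark}

\begin{remark}
The two terms in~\eqref{eq:Rstar} express a tradeoff that binds every code. To support a rate well above what they can decode, the relays must send signals that depend on their noise. Such signals occupy receive dimensions, at price $G_k^TG_k$. They also divert power from the cooperative beams, at price $\mu_kI-\Omega_{kk}$. In the converse, $D_k$ is an integral of error covariances extracted from the given code. No linearity or Gaussianity of the code is assumed.
\end{remark}

\subsection{On the Looseness of the Cut-Set Bound and the Role of the Two Layers}

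\begin{example}
Take $M\ge2$ groups of $\nu$ single-antenna relays, so that $K=M\nu$. Group $j$ reaches only antenna $j$ of the CP, with gain $\nu^{-1/2}$ per relay. Then $C_0=\frac M2\log(1+\nu)$, $\mu_k=1/(1+\nu)$ and $\Pi_k=2/(1+\nu)$. Let all $s_k$ equal the number $s\ge1$ defined by $\frac12\log(1+Ks)=C_0$. By symmetry and concavity we may take $D_k=d$ for all $k$. This gives $c(D)=Md\nu/(1+\nu)$ and $\Phi(D)=Ksd/(1+d)$, so
\[
R^\star=C_0+\max_{0\le d\le1}\min\Big\{-\frac{Md\nu}{1+\nu},\ \frac12\log\Big(\frac1K+d\Big)\Big\}+O(1).
\]
For a lower bound, take $d=(\log M)/(4M)$. For an upper bound, use the first term when $d\ge(\log M)/M$ and the second otherwise. Theorem~\ref{th:main} then yields, uniformly in $M$ and $\nu$,
\begin{equation}
C=C_0-\frac12\log\frac M{\log M}+O(1).
\end{equation}

For $\nu=1$, the cuts have values $\frac12\log(1+js)+(1-j/K)C_0$ with $0\le j\le K$. By concavity in $j$ their minimum is $C_0$. The cut-set bound therefore exceeds $C$ by an unbounded amount.

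For $\nu=M$, each classical scheme on its own loses an unbounded amount. Decode-and-forward is limited to $\frac12\log(1+s)\le C-\frac14\log K+O(1)$. Independent relay inputs, as in noisy network coding, give at most $\frac M2\log2$. Linear relaying delivers signal energy at most $nK$ in $n$ dimensions, and so gives at most $\frac12\log(1+K)$.
\end{example}

\section{Oblivious Relaying}

\subsection{Price of Obliviousness with Several Users}

Let $L\ge1$. Consider the compact set of vectors $\lambda\in[0,\infty)^K$ with $\sum_k\lambda_kG_kG_k^T\preceq I$, and put
\begin{equation}\label{eq:F}
F(\lambda)=\sum_k\frac{h_kh_k^T}{1+\lambda_k}.
\end{equation}
Let $\lambda^\star$ minimize $|I+F(\lambda)|$ over this set. Write $F=F(\lambda^\star)$ and $\beta=L(1+\smax)$. Let $\mc R_{\rm lin}$ be the set of non-negative rate tuples with
\begin{equation}\label{eq:Rlin}
\sum_{l\in\mc T}R_l\le\frac12\log\Big|I+\frac1{1+\beta}\big(F(I+F)^{-1}F\big)_{\mc T}\Big|\qquad\text{for all non-empty }\mc T\subseteq\mc L.
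\end{equation}

\begin{theorem}\label{th:multi}
If $B\ge L$, then $\mc R_{\rm lin}\subseteq\mc C_{\rm G}\subseteq\mc C$, and $\mc R_{\rm lin}$ is achieved by linear relays. Moreover, $(R_l)_l\in\mc C$ implies $([R_l-\Delta]^+)_l\in\mc R_{\rm lin}$, where
\begin{equation}
\Delta=\frac12\log\big(3e\,(1+L(1+\smax))\big).
\end{equation}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:multi}.
\end{proof}

\begin{remark}
The comparison is with all codes, including those in which the relays decode messages or functions of messages. The gap involves the SNR of a single relay. It does not involve the combined SNR, which can grow linearly in $K$, or any parameter of the fronthaul.
\end{remark}

\subsection{Capacity under Gaussian Signaling with Weak Access Links}

When each relay hears the user only faintly, the orthogonal links of~\eqref{eq:sim} and the scheme of Lemma~\ref{lem:air} match without a constant gap. Let $L=B=1$ and $N_k=1$ for all $k$, and define
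\begin{equation}
\Phi_1=\min\Big\{\sum_k\frac{s_k}{1+\lambda_k}:\ \lambda_k\ge0,\ \sum_k\lambda_kG_kG_k^T\preceq I\Big\}=\Phi(1,\dots,1).
\end{equation}

\begin{theorem}\label{th:gauss}
If $\Phi_1\ge4$, then
\begin{equation}
\frac12\log\Big(1+\frac{\Phi_1}{1+\smax}\Big)\le C_{\rm G}\le\frac12\log(1+\Phi_1).
\end{equation}
The bounds differ by at most $\smax/2$, for every $K$, $M$ and $G$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:gauss}.
\end{proof}

\begin{remark}
The condition $\Phi_1\ge4$ is needed only to deal with time-sharing. If $X$ is an i.i.d.\ $\mc N(0,1)$ source to be estimated at the CP, the same proof places the least mean squared error between $(1+\Phi_1)^{-1}$ and $(1+\Phi_1/(1+\smax))^{-1}$, for every $\Phi_1$. Uncoded transmission in such sensor networks is known to be exactly optimal under symmetry or matching conditions~\cite{Ga,TCDS}. With weak sensors, linear transmission is asymptotically optimal without any such condition.
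\end{remark}

\section{Concluding Remarks}

When the access SNRs are comparable or bounded, the capacity of a single-user CRAN can be computed to within a few bits for any linear Gaussian fronthaul. Two layers suffice, and the relays need the codebook of only one of them. When the access SNRs are bounded they need no codebook at all, and this extends to several users if the fronthaul has enough bandwidth.

These results do not settle the general problem. The gap in Theorem~\ref{th:main} grows with $\kappa$, and a universal constant for arbitrarily spread access SNRs remains open, even with single antennas. Theorem~\ref{th:multi} does not cover $B<L$, and its gap grows with $\smax$. In both settings, several signal components may compete for the same fronthaul dimensions, and we do not know whether decoding and linear relaying are then sufficient.

\appendices

\section{Proofs of Lemmas~\ref{lem:info} and~\ref{lem:air}}\label{app:lemmas}

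\subsection{Proof of Lemma~\ref{lem:info}}

We use Borell's reverse hypercontractive inequality~\cite{Bo} in the following form. If $Z,Z',Z''$ are independent standard vectors, $0\le\rho<1$ and $f$ is positive and bounded, then
\begin{equation}\label{eq:borell}
\E_{Z'}\log\E_{Z''}f\big(\rho Z'+\sqrt{1-\rho^2}Z''\big)\ge\frac1{1-\rho^2}\log\E f(Z)^{1-\rho^2}.
\end{equation}

Let $V=X_{\mc T}+\Gamma^{-1/2}\tilde W$, where $\tilde W$ is standard and independent of everything else. By~\eqref{eq:sim} and the conditional independence of $V,J_1,\dots,J_K$ given $X$,
\begin{equation}
I(X_{\mc T};Y_0|X_{\mc T^c})\le I(X_{\mc T};V)+\sum_kI(X_{\mc T};J_k|V,X_{\mc T^c}).
\end{equation}
The users are independent and have at most unit power, so the first term is at most $\frac n2\log|I+\Gamma|$.

Fix $k$ and write $\rho=\rho_k$. From $(V,X_{\mc T^c})$ one can form
\[
\tilde Y=h_{k,\mc T}^TV+h_{k,\mc T^c}^TX_{\mc T^c}=h_k^TX+\rho Z',
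\]
where $Z'$ is standard and independent of $(X,Z_k,J_k)$. By data processing,
\begin{equation}\label{eq:triv}
I(X_{\mc T};J_k|V,X_{\mc T^c})\le h(Y_k-\tilde Y)-h(Z_k)=\frac n2\log(1+\rho^2)\le\frac{n\rho^2}2.
\end{equation}

Now let $\Lambda_k\succ0$. The next step adapts the argument of~\cite{LO} from entropies of relay indices to mutual informations. Given $Y_k=y$, the variable $J_k$ has a positive bounded density $p(j|y)$. Let $\bar p(j|x)$ be its density given $X=x$, and define the probability density
\[
q(j|\tilde y)=\E\,p\big(j\,\big|\,\tilde y+\sqrt{1-\rho^2}Z''\big).
\]
As $\tilde Y$ is a function of $(V,X_{\mc T^c})$, non-negativity of relative entropy gives
\begin{equation}\label{eq:golden}
I(X_{\mc T};J_k|V,X_{\mc T^c})\le\E\log\frac{\bar p(J_k|X)}{q(J_k|\tilde Y)}.
\end{equation}
Fix $(x,j)$ and let $f(z)=p(j|h_k^Tx+z)/\bar p(j|x)$. This is the density of the conditional law $\pi$ of $Z_k$ given $(x,j)$, relative to the standard Gaussian law. By~\eqref{eq:borell} and Jensen's inequality,
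\[
\E_{Z'}\log\frac{q(j|h_k^Tx+\rho Z')}{\bar p(j|x)}\ge\frac1{1-\rho^2}\log\E_\pi f^{-\rho^2}\ge-\frac{\rho^2}{1-\rho^2}\,\E_\pi\log f.
\]
The average of $\E_\pi\log f$ over $(x,j)$ is $I(Z_k;J_k|X)\le nr_k$. So the right side of~\eqref{eq:golden} is at most $nr_k\rho^2/(1-\rho^2)$. Together with~\eqref{eq:triv}, this proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:air}}

For $1\le j\le M$ let
\[
O_j=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(j-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(M-j)}.
\]
These $m\times m$ matrices are symmetric and satisfy $O_iO_j+O_jO_i=2\delta_{ij}I$. Consequently,
\begin{equation}\label{eq:cliff}
\sum_{i,j}P_{ij}O_iO_j=(\tr P)\,I\qquad\text{for every symmetric }P.
\end{equation}
Let $\mc O(y)$ be the $M\times m$ matrix with rows $yO_1,\dots,yO_M$, so that $\mc O(y)\mc O(y)^T=\|y\|^2I$. Define
\[
\mc A_k(y)=E_k\mc O(y),\qquad\mc B(Y)=\sum_i(U^{1/2}Y)_i\,O_i,
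\]
where $(\cdot)_i$ is row $i$. Then~\eqref{eq:airpow} is immediate, and~\eqref{eq:airsum} is~\eqref{eq:cliff} with $P=U^{1/2}G_kE_k$. The Gaussian vector $\mc B(Z_0)$ has covariance $\sum_{i,j}U_{ij}O_iO_j=(\tr U)I$.\qed

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

A relay may change the sign of its observation, so we assume $h_k=\sqrt{s_k}$.

Both parts of the proof use that $\varphi(D,\Lambda)$ is concave in $D$ and convex in $\Lambda$. Concavity is clear. For convexity, put $x=\tr(\Lambda_k^{-1}D_k)$ and $v=\operatorname{vec}D_k^{1/2}$, so that $x=v^T(I\otimes\Lambda_k)^{-1}v$. The Sherman--Morrison formula gives $x/(1+x)=v^T(I\otimes\Lambda_k+vv^T)^{-1}v$, which is convex in $\Lambda_k$.

\subsection{Direct Part}

We first show that the SNR $\Phi(D)$ can be attained exactly.

\begin{lemma}\label{lem:dual}
Let $D\in\mc D$ with $\Phi(D)>0$. There are $U$ and $E_k$ as in Lemma~\ref{lem:air}, with $E_kE_k^T\preceq D_k$, such that
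\begin{equation}
\frac{\big(\sum_ka_kh_k\big)^2}{\sum_ka_k^2+\tr U}\ge\Phi(D).
\end{equation}
\end{lemma}

\begin{proof}
The minimization in~\eqref{eq:Phi} is convex, and small $\Lambda_k$ satisfy~\eqref{eq:adm} strictly. By Lagrange duality there is $U\succeq0$ such that, with $T_k=G_k^TUG_k$,
\begin{equation}\label{eq:lagr}
\Phi(D)=\sum_k\inf_{\Lambda_k\succ0}\Big[s_k\frac{\tr(\Lambda_k^{-1}D_k)}{1+\tr(\Lambda_k^{-1}D_k)}+\tr(\Lambda_kT_k)\Big]-\tr U.
\end{equation}
Let $H_k=(D_k^{1/2}T_kD_k^{1/2})^{1/2}$ and $u_k=\tr H_k$. If $D_k,T_k\succ0$, then for $\lambda>0$ the choice $\Lambda_k=\lambda u_kD_k^{1/2}H_k^{-1}D_k^{1/2}$ gives $\tr(\Lambda_k^{-1}D_k)=1/\lambda$ and $\tr(\Lambda_kT_k)=\lambda u_k^2$. So the $k$th infimum is at most
\begin{equation}\label{eq:scalar}
\inf_{\lambda>0}\Big[\frac{s_k}{1+\lambda}+\lambda u_k^2\Big]=2a_kh_k-a_k^2,\qquad a_k:=\min\{u_k,h_k\}.
\end{equation}
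This bound also holds for singular $D_k$ or $T_k$. Indeed, adding $\epsilon I$ to both increases the bracket in~\eqref{eq:lagr}, and the right side of~\eqref{eq:scalar} is continuous as $\epsilon\downarrow0$.

Put $a=\sum_ka_kh_k$ and $w=\sum_ka_k^2+\tr U$. We have shown that $0<\Phi(D)\le2a-w$. Hence $w>0$ and $\Phi(D)\le a^2/w$.

It remains to realize the numbers $a_k$. If $u_k=0$, take $E_k=0$. Otherwise, write a reduced singular value decomposition $U^{1/2}G_kD_k^{1/2}=V_1\Upsilon V_2^T$, for which $\tr\Upsilon=u_k$. Set $E_k=(a_k/u_k)D_k^{1/2}V_2V_1^T$. Then $U^{1/2}G_kE_k=(a_k/u_k)V_1\Upsilon V_1^T$ is symmetric with trace $a_k$. Also $E_kE_k^T=(a_k/u_k)^2D_k^{1/2}V_2V_2^TD_k^{1/2}\preceq D_k$.
\end{proof}

Next we bound the rate lost when each relay withdraws a different amount of power from the cooperative signal.

\begin{lemma}\label{lem:backoff}
Let $0<\theta_k\le1$ and $\Theta=\operatorname{diag}(\theta_kI)$. Then
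\begin{equation}
\frac12\log|I+G\Theta\Sigma^\star\Theta G^T|\ge C_0+\sum_k\mu_k\log\theta_k.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Sigma^\star=\Psi\Psi^T$, with row blocks $\Psi_k$. Put $P=G\Psi$, $P'=G\Theta\Psi$, $A=I+P^TP$ and $\Xi_k=\mu_k\Psi_k^T\Psi_k\succeq0$. By~\eqref{eq:KKT}, $\tr\Xi_k=\mu_k$ and $\operatorname{diag}(\mu_kI)\Psi=\Omega\Psi=G^TPA^{-1}$. The latter identity gives $P^TG_k\Psi_k=A\Xi_k$. Summing over $k$, with weights $1$ and with weights $\theta_k$, we obtain
\begin{equation}\label{eq:resol}
A^{-1}+\sum_k\Xi_k=I,\qquad I+P^TP'=AH,\quad\text{where }H=A^{-1}+\sum_k\theta_k\Xi_k.
\end{equation}
The Cauchy--Binet formula and the Cauchy--Schwarz inequality give $|I+P^TP'|^2\le|I+P^TP|\,|I+P'^TP'|$. Since $C_0=\frac12\log|A|$, it follows that
\[
\frac12\log|I+P'P'^T|\ge C_0+\log|H|.
\]
Let $(v_i)$ be an orthonormal eigenbasis of $H$. By the first identity in~\eqref{eq:resol}, $v_i^THv_i$ is a convex combination of $1,\theta_1,\dots,\theta_K$, with weight $v_i^T\Xi_kv_i$ on $\theta_k$. Concavity of the logarithm yields $\log|H|\ge\sum_k\tr\Xi_k\log\theta_k$, as required.
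\end{proof}

Fix $D\in\mc D$ and set
\[
p=\frac1{1+\smin},\qquad\theta_k^2=1-\frac12\tr D_k,\qquad D'=\frac D{2(1+\kappa)}.
\]
Take the maps $\mc A_k$ that Lemmas~\ref{lem:air} and~\ref{lem:dual} provide for $D'$. If $\Phi(D')=0$, take $\mc A_k=0$.

\emph{Encoding at the user.} The message is split into parts $a$ and $b$, of rates $R_a$ and $R_b$. The user sends $X^a+X^b$, using independent Gaussian codebooks of powers $1-p$ and $p$. A third independent codebook assigns to part $a$ a fronthaul codeword $S^a$ with i.i.d.\ $\mc N(0,\Theta\Sigma^\star\Theta)$ columns.

\emph{Processing at the relays.} Every relay decodes part $a$, treating $X^b$ as noise. This is possible if
\[
R_a<R_{\rm dec}:=\frac12\log\frac{1+\smin}{1+p\smin}.
\]
Relay $k$ then sends $S^a_k+\mc A_k(Y_k-h_kX^a)$, applying $\mc A_k$ to consecutive blocks of $m$ symbols. By~\eqref{eq:airpow} and $ps_k\le\kappa$, its power is at most $\theta_k^2+(1+ps_k)\tr D'_k\le1$. As usual, all powers are reduced by an arbitrarily small amount, and a node stays silent in the unlikely event that its energy would exceed $n$.

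\emph{Decoding at the CP.} On blocks of $m$ symbols, the CP sees a memoryless Gaussian multiple-access channel with independent inputs $S^a$ and $X^b$. Write
\[
I_a=\tfrac1mI(S^a;Y_0|X^b),\qquad I_b=\tfrac1mI(X^b;Y_0|S^a),\qquad I_{ab}=\tfrac1mI(S^a,X^b;Y_0).
\]
Joint decoding succeeds if $R_a<I_a$, $R_b<I_b$ and $R_a+R_b<I_{ab}$, where a part of rate zero is omitted. Since $I_{ab}\ge I_a$,
\begin{equation}\label{eq:ach}
C\ge\min\{R_{\rm dec}+I_b,\ I_a+I_b,\ I_{ab}\}\ge\min\{R_{\rm dec}+I_b,\ I_a\}.
\end{equation}

We bound $I_a$ first. The forwarded noise $\tilde Z=\sum_kG_k\mc A_k(Z_k)$ has energy at most $m\sum_k\tr(G_kD'_kG_k^T)$ per block. Moreover, $h(\tilde Z+Z_0)\le h(Z_0)+\frac12\E\|\tilde Z\|^2$ and $h(GS^a+\tilde Z+Z_0)\ge h(GS^a+Z_0)$. With Lemma~\ref{lem:backoff}, this gives
\[
I_a\ge C_0+\frac12\sum_k\mu_k\log\Big(1-\frac12\tr D_k\Big)-\frac12\sum_k\tr(G_kD'_kG_k^T).
\]
Since $\Omega_{kk}\preceq G_k^TG_k$ and $\Omega_{kk}\preceq\mu_kI$, we have $\Pi_k\succeq\mu_kI$ and $\Pi_k\succeq G_k^TG_k$. Also $\log(1-x/2)\ge-x\log2$ on $[0,1]$, and $D'_k\preceq D_k/4$. Therefore
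\begin{equation}\label{eq:Ia}
I_a\ge C_0-\big(\log2+\tfrac14\big)c(D)\ge C_0-c(D).
\end{equation}

Applying $\mc B$ to $Y_0-GS^a$ shows that $I_b\ge\frac12\log(1+p\Phi(D'))$. Concavity and $\Phi(0)=0$ give $\Phi(D')\ge\Phi(D)/(4\kappa)$. As $1+p\smin\le2$,
\begin{equation}\label{eq:Ib}
R_{\rm dec}+I_b\ge\frac12\log\frac{1+\smin+\Phi(D)/(4\kappa)}2\ge\frac12\log\frac{1+\smax+2\Phi(D)}{16\kappa}.
\end{equation}
Inserting~\eqref{eq:Ia} and~\eqref{eq:Ib} in~\eqref{eq:ach} and maximizing over $D$ proves the lower bound.

\subsection{Converse Part}

Fix any code and put $R=\frac1nI(X;Y_0)$. By Fano's inequality, it suffices to prove that $R\le R^\star+\frac12$. We show that for every admissible $\Lambda$ with all $\Lambda_k\succ0$ there is $D\in\mc D$, depending on $\Lambda$, such that
\begin{align}
R&\le C_0-c(D),\label{eq:conv1}\\
R&\le\frac12\log\big(1+\smax+2\varphi(D,\Lambda)\big)+\frac12.\label{eq:conv2}
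\end{align}
We use the I-MMSE identity~\cite{GSV05}: if $\xi$ has finite second moment and $Z$ is standard and independent of $\xi$, then
\begin{equation}\label{eq:immse}
I(\xi;\xi+Z)=\frac12\int_0^1\E\big\|\xi-\E[\xi|\sqrt t\,\xi+Z]\big\|^2dt.
\end{equation}

\emph{Step 1: choice of $D$.} For $0\le t\le1$, let $J_k(t)=\sqrt tS_k+W_k$ and $e_k(t)=S_k-\E[S_k|X,J_k(t)]$. Define
\[
\bar D_k=\frac1n\E[e_k(0)e_k(0)^T],\qquad D_k=\frac1n\int_0^1\E[e_k(t)e_k(t)^T]\,dt.
\]
Conditioning reduces error covariance, so $D_k\preceq\bar D_k$. The energy constraint gives $\tr\bar D_k\le1$, and thus $D\in\mc D$. Applying~\eqref{eq:immse} to $\Lambda_k^{-1/2}S_k$, conditionally on $X$, gives
\begin{equation}\label{eq:rk}
2r_k=\tr(\Lambda_k^{-1}D_k)=:x_k.
\end{equation}

\emph{Step 2: fronthaul information spent on noise.} By~\eqref{eq:sim}, $\sqrt tGS+Z_0=\sum_kG_kJ_k(t)+W_0$. Given $X$, the error in estimating $GS$ from this signal is at least the error in estimating it from all the $J_k(t)$. The pairs $(S_k,J_k(t))$ are independent given $X$, so the latter error is $\sum_k\E\|G_ke_k(t)\|^2$. By~\eqref{eq:immse},
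\begin{equation}\label{eq:waste}
\frac1nI(S;Y_0|X)\ge\frac12\sum_k\tr(G_k^TG_kD_k).
\end{equation}

\emph{Step 3: total fronthaul information.} By conditional independence,
\[
\Sigma:=\frac1n\E[SS^T]=\hat\Sigma+\operatorname{diag}(\bar D_k),\qquad\hat\Sigma=\frac1n\E\big[\E[S|X]\,\E[S|X]^T\big]\succeq0,
\]
and $\tr\hat\Sigma_{kk}\le1-\tr\bar D_k$. The Gaussian entropy bound and concavity of the log-determinant give
\[
\frac1nI(S;Y_0)\le\frac12\log|I+G\Sigma G^T|\le C_0+\frac12\tr\big(\Omega(\Sigma-\Sigma^\star)\big).
\]
By~\eqref{eq:KKT}, $\tr(\Omega\Sigma^\star)=\sum_k\mu_k$ and $\tr(\Omega\hat\Sigma)\le\sum_k\mu_k(1-\tr\bar D_k)$. Hence
\begin{equation}\label{eq:total}
\frac1nI(S;Y_0)\le C_0-\frac12\sum_k\tr\big((\mu_kI-\Omega_{kk})\bar D_k\big)\le C_0-\frac12\sum_k\tr\big((\mu_kI-\Omega_{kk})D_k\big).
\end{equation}
Since $X$, $S$, $Y_0$ form a Markov chain, $nR=I(S;Y_0)-I(S;Y_0|X)$. Subtracting~\eqref{eq:waste} from~\eqref{eq:total} gives~\eqref{eq:conv1}.

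\emph{Step 4: information about the codeword.} Apply Lemma~\ref{lem:info} with a scalar $\Gamma=\gamma>\smax$, so that $\rho_k^2=s_k/\gamma$. By~\eqref{eq:rk} and $\min\{x,1\}\le2x/(1+x)$,
\[
R\le\frac12\log(1+\gamma)+\sum_k\frac{s_k\min\{x_k,1\}}{2(\gamma-\smax)}\le\frac12\log(1+\gamma)+\frac{\varphi(D,\Lambda)}{\gamma-\smax}.
\]
Letting $\gamma$ decrease to $\smax+2\varphi(D,\Lambda)$ gives~\eqref{eq:conv2}.

\emph{Step 5: removing the dependence on $\Lambda$.} The set $\mc D_R=\{D\in\mc D:c(D)\le C_0-R\}$ is compact and convex, and it is non-empty by~\eqref{eq:conv1}. It does not depend on $\Lambda$. Inequalities~\eqref{eq:conv1} and~\eqref{eq:conv2} show that
\[
R\le\frac12\log\Big(1+\smax+2\inf_\Lambda\max_{D\in\mc D_R}\varphi(D,\Lambda)\Big)+\frac12.
\]
The function $\varphi$ is continuous, concave in $D$ on a compact convex set, and convex in $\Lambda$ on a convex set. By Sion's minimax theorem~\cite{Si}, the inf-max equals $\max_{D\in\mc D_R}\Phi(D)$. A maximizer $D$ therefore satisfies both $R\le C_0-c(D)$ and $R\le\frac12\log(1+\smax+2\Phi(D))+\frac12$. Hence $R\le R^\star+\frac12$.\qed

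\section{Proof of Theorem~\ref{th:multi}}\label{app:multi}

Put $A=I+F$, $b_k=1/(1+\lambda_k^\star)$, $t_k=A^{-1/2}h_k$ and $\sigma_k=\|t_k\|^2>0$.

\subsection{Direct Part}

For every feasible $\lambda$, the choice of $\lambda^\star$ and concavity of the log-determinant give
\[
\log|A|\le\log|I+F(\lambda)|\le\log|A|+\tr\big(A^{-1}(F(\lambda)-F)\big).
\]
So $\lambda^\star$ also minimizes the convex function $\tr(A^{-1}F(\lambda))=\sum_k\sigma_k/(1+\lambda_k)$. The constraints are strictly feasible, so the KKT conditions hold. They provide $U\succeq0$ such that $u_k^2:=\tr(G_k^TUG_k)$ satisfies $u_k^2\ge\sigma_kb_k^2$, with equality if $\lambda_k^\star>0$, and $\tr U=\sum_k\lambda_k^\star u_k^2$. In particular,
\begin{equation}\label{eq:trU}
\tr U=\sum_k\lambda_k^\star b_k^2\sigma_k\le\sum_kb_k\sigma_k=\tr(A^{-1}F)\le L.
\end{equation}

Let $E_k=(b_k\sqrt{\sigma_k}/u_k^2)\,G_k^TU^{1/2}$. Then $U^{1/2}G_kE_k$ is symmetric with trace $b_k\sqrt{\sigma_k}$, and $\tr(E_kE_k^T)=b_k^2\sigma_k/u_k^2\le1$. The users employ unit-power Gaussian codebooks. For each block of $m$ access symbols, the relays use $L\le B$ fronthaul blocks. In the $l$th of these, relay $k$ sends
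\[
\frac{t_{k,l}}{\sqrt{\sigma_k(1+\smax)}}\,\mc A_k(Y_k).
\]
By~\eqref{eq:airpow}, its total energy per access symbol is at most $(1+s_k)/(1+\smax)\le1$. No codebook is used at the relays.

The CP applies $\mc B$ to each block and multiplies by $\sqrt{1+\smax}$. For each access symbol it obtains the $L$-vector
\[
\sum_kb_kt_kY_k+Z'=A^{-1/2}FX+\sum_kb_kt_kZ_k+Z',\qquad Z'\sim\mc N\big(0,(1+\smax)(\tr U)I\big).
\]
The noise is independent over time. Its covariance is at most $(1+\beta)I$, by~\eqref{eq:trU} and $\sum_kb_k^2t_kt_k^T\preceq A^{-1/2}FA^{-1/2}\preceq I$. The capacity region of this Gaussian multiple-access channel therefore contains $\mc R_{\rm lin}$. The inclusion $\mc C_{\rm G}\subseteq\mc C$ follows by the usual selection of deterministic codebooks.

\subsection{Converse Part}

Take $\Lambda_k=\lambda_k^\star I$. The energy constraint gives $r_k\le1/(2\lambda_k^\star)$, whatever the number of dimensions of $S_k$. For non-empty $\mc T$, apply Lemma~\ref{lem:info} with $\Gamma=2\smax I+3F_{\mc T}$. Then $\rho_k^2\le\frac12$, and the sum in the lemma is at most
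\[
\sum_k\rho_k^2\min\Big\{\frac1{\lambda_k^\star},\frac12\Big\}\le\frac32\sum_kb_k\rho_k^2=\frac32\tr(\Gamma^{-1}F_{\mc T})\le\frac{|\mc T|}2.
\]
Since $1+2\smax\le3\beta$, Fano's inequality shows that every tuple in $\mc C$ satisfies
\begin{equation}\label{eq:multiconv}
\sum_{l\in\mc T}R_l\le\frac12\log|\beta I+F_{\mc T}|+\frac{|\mc T|}2\log(3e).
\end{equation}

Let $f(\mc T)$ be the right side of~\eqref{eq:Rlin}, with $f(\emptyset)=0$. As $FA^{-1}F=F-I+A^{-1}\succeq F-I$,
\[
f(\mc T)\ge\frac12\log|\beta I+F_{\mc T}|-\frac{|\mc T|}2\log(1+\beta).
\]
Thus~\eqref{eq:multiconv} gives $\sum_{l\in\mc T}(R_l-\Delta)\le f(\mc T)$ for every $\mc T$. Apply this to $\{l\in\mc T:R_l>\Delta\}$. Since $f$ is monotone under inclusion, $\sum_{l\in\mc T}[R_l-\Delta]^+\le f(\mc T)$.\qed

\section{Proof of Theorem~\ref{th:gauss}}\label{app:gauss}

For the lower bound, use a unit-power Gaussian codebook and apply Lemmas~\ref{lem:air} and~\ref{lem:dual} with $D_k=1/(1+\smax)$. The power constraints hold by~\eqref{eq:airpow}. The resulting scalar Gaussian channel has SNR at least $\Phi(D)\ge\Phi_1/(1+\smax)$.

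For the upper bound, fix admissible scalars $\Lambda_k=\lambda_k>0$ and put $\phi=\sum_ks_k/(1+\lambda_k)\ge4$. Given $Q$, the output $Y_0$ depends on the message and the codebook only through $X$. So Fano's inequality and~\eqref{eq:sim} give, for an achievable rate $R$,
\[
nR\le I(X;J_1,\dots,J_K|Q)+o(n).
\]
Here the codebook is averaged out. Given $Q$, the entries of $X$ are therefore independent Gaussian variables, with variances $P_i=P_{1,Q_i}$.

Let $\zeta_k=\E[Z_k|X,J_k,Q]$. We have $I(Z_k;X,J_k,Q)\le\frac n2\log(1+1/\lambda_k)$. The Gaussian rate-distortion bound gives $\E\|Z_k-\zeta_k\|^2\ge n\lambda_k/(1+\lambda_k)$, that is, $\E\|\zeta_k\|^2\le n/(1+\lambda_k)$. Hence the variables $f_i=\sum_ks_k\E[\zeta_{k,i}^2|Q]$ satisfy $\frac1n\sum_i\E f_i\le\phi$.

Fix $Q$ and discard the coordinates of $X$ with $P_i=0$. The gradient in $x$ of the log-density of $J_k$ given $X=x$ is $h_k\zeta_k$. Given $X$, these gradients are independent and centered. So the Fisher information matrix $\mathsf J$ of $X$ given $J_1,\dots,J_K$ has diagonal entries $1/P_i+f_i$. The conditional entropy of $X$ is at least $\frac12\log|2\pi e\,\mathsf J^{-1}|$; see~\cite{EU} or \cite[Lemma~2]{EZCS}. Hadamard's inequality and averaging over $Q$ yield
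\begin{equation}\label{eq:fisher}
\frac1nI(X;J_1,\dots,J_K|Q)\le\frac1n\sum_i\E\,\psi\big(\sqrt{P_if_i}\big),\qquad\psi(a)=\frac12\log(1+a^2).
\end{equation}

The function $\psi$ is convex on $[0,1]$ and concave on $[1,\infty)$. Its tangent at $\sqrt\phi$ has the value $\frac12\log(1+\phi)-\phi/(1+\phi)$ at zero, which is positive for $\phi\ge4$. This tangent is increasing. It lies above $\psi$ on $[1,\infty)$ by concavity, and then on $[0,1]$ by convexity. By the Cauchy--Schwarz inequality, $\frac1n\sum_i\E\sqrt{P_if_i}\le\sqrt\phi$. So the right side of~\eqref{eq:fisher} is at most $\frac12\log(1+\phi)$. Taking the infimum over $\lambda$ completes the proof.\qed

\end{document}
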